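\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\hE}{\hat{\mathsf{E}}}
\newcommand{\hP}{\hat{\mathsf{P}}}
\newcommand{\ONE}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathop{\rm var}\nolimits}
\newcommand{\Cov}{\mathop{\rm Cov}\nolimits}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}
\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{{\hspace{4 ex} $\Box$ \smallskip}}}

\title{Universality of the SPDE Approximation\\ for Interacting Random Trees}
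\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Gibbs distributions on plane trees whose vertices carry spins and interact with their neighbors in the plane, whether or not these neighbors are close relatives. This destroys the branching property. We prove that, for every sufficiently weak local interaction, the partition function of trees with $N$ vertices is asymptotic to $Cg^{-N}N^{-3/2}$, the thermodynamic limit exists, and the rescaled genealogy of the limiting tree converges to the monotone flow solving Bakhtin's SPDE. In other words, the continuum limit of two-dimensional causal triangulations is stable under coupling to weakly interacting matter. The result covers the annealed Ising and Potts models on causal triangulations at high and at low temperature.
\end{abstract}

\section{Introduction}

This paper is about the universality of the shape of a large tree drawn in the plane. Bakhtin \cite{Bak-RSA} constructed the thermodynamic limit for Gibbs distributions on plane trees in which the energy of a vertex depends on its number of children. In \cite{Bak-SPDE} he showed that the rescaled limiting tree converges to a flow of monotone maps driven by a Brownian sheet. Both results rest on the fact that such a distribution is a conditioned branching process.

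Once a tree is drawn in the plane, a vertex also has neighbors in its own generation, and their common ancestor may be arbitrarily remote. If these neighbors interact, disjoint subtrees are dependent, and the interaction energy of two adjacent subtrees of height $n$ is of order $n$. This is the situation in two-dimensional causal quantum gravity coupled to matter. There the continuum limit is expected to be universal, but, to our knowledge, it has been derived only for exactly solvable models, see Section~\ref{sec:cdt}.

We prove universality for all sufficiently weak local interactions. Theorem~\ref{th:therm} gives the asymptotics of the partition function and the thermodynamic limit. Theorem~\ref{th:flow} says that the limiting tree obeys the same SPDE approximation as in \cite{Bak-SPDE}. The interaction survives only in one scale factor.

The idea is to replace the generating function of the offspring distribution by a map $\Rc$ acting on one-dimensional Gibbs potentials, and to find a neutral fixed point of this map. The difficulty is that births and deaths shift each generation against the previous one, so the estimates for $\Rc$ lose spatial decay. We recover the decay by induction on the number of generations. An entropy inequality shows that a generation $k$ steps away has influence at most $(C\eps^c)^k$, where $\eps$ is the strength of the interaction (Section~\ref{sec:memory}). A crude bound shows that this influence has range at most $C^k$, and we interpolate between the two (Section~\ref{sec:fixed}). The fixed point leads to a critical Markov chain (Section~\ref{sec:chain}), to the SPDE (Section~\ref{sec:convergence}), and, with the help of a coupling, to the enumeration (Section~\ref{sec:size}).

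\section{Interacting plane trees and their thermodynamic limit}\label{sec:Gibbs}

We fix a finite set $S$ of spins and a range $R\in\N$. Let $\Tb_N$ be the set of rooted plane trees with $N$ vertices, each vertex carrying a spin. The branching is not bounded. The spins of generation $n$, read from left to right, form a word $\eta_n$ of length $X_n=|\eta_n|$.

Suppose a generation is $\eta=\eta(1)\ldots\eta(L)$ and the children of its $i$-th vertex form the word $w_i$. The next generation is $\eta'=w_1\ldots w_L$, and the {\it slice} between the two is the word
\[
 \sigma=w_1\,\underline{\eta(1)}\,w_2\,\underline{\eta(2)}\ldots w_L\,\underline{\eta(L)}.
\]
The underlined letters are called {\it lower}, and the others {\it upper}. We call $w_i\,\underline{\eta(i)}$ the $i$-th {\it block}, and say that it is empty if $w_i$ is. Generations and slices are read cyclically, i.e., extended periodically.

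If $\eta'$ is not empty, the {\it view} from a position $x$ of $\sigma$ consists of three lists, all read to the right starting with $x$: the types (lower or upper) of the first $R$ letters, the first $R$ lower letters, and the first $R$ upper letters. An {\it interaction} is a real function $V$ on the finite set of views, together with a rotation invariant function $V_0$ of words which serves the last generation. We set
\[
 H(\sigma)=\begin{cases}\sum_{x=1}^{|\sigma|}V(\mbox{view from }x),&\eta'\ne\emptyset,\\ V_0(\eta),&\eta'=\emptyset,\end{cases}
\]
and let $H(\tau)$ be the sum over all slices of a tree $\tau$. Thus $-H$ is the energy, with the inverse temperature absorbed in it. The Gibbs distribution is
\[
 \mu_N\{\tau\}=\frac{e^{H(\tau)}}{Z_N},\qquad Z_N=\sum_{\tau\in\Tb_N}e^{H(\tau)}.
\]
The interaction is called {\it $\eps$-weak} if $|V|\le\eps$ and $|V_0(\eta)|\le\eps|\eta|$. No symmetry or sign condition is imposed.

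\begin{theorem}\label{th:therm}
There is $\eps=\eps(S,R)>0$ such that the following holds for every $\eps$-weak interaction.
\begin{enumerate}
\item There are $C_0,g>0$ such that $Z_N\sim C_0\,g^{-N}N^{-3/2}$ as $N\to\infty$.
\item There is a probability measure $P$ on infinite trees with spins such that, for every $n$, the law of the first $n$ generations of the tree under $\mu_N$ converges in total variation to their law under $P$.
\item Under $P$ the tree grows as a Markov chain. For some positive function $\mathfrak h$ of nonempty words, with $\mathfrak h(\emptyset)=0$, a generation $\eta$ is followed by a slice $\sigma$ with upper word $\eta'$ with probability
\[
 \frac{\mathfrak h(\eta')}{\mathfrak h(\eta)}\,g^{|\eta|}e^{H(\sigma)}.
\]
\end{enumerate}
\end{theorem}

\section{The limiting flow. Main result}\label{sec:flow}

Let us recall the continuum tree of \cite{Bak-SPDE}; see also \cite{DL} for equations of this type. Let $W$ be a Brownian sheet on $\R_+^2$. The profile $Z$ and the trajectory $U$ started at time $s>0$ from a point of $[0,Z(s)]$ are the unique strong solutions of
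\begin{equation}\label{eq:spde}
\begin{aligned}
 Z(t)&=t+\int_0^tW([0,Z(r)]\times dr),\\
 U(t)&=U(s)+\int_s^t\frac{U(r)}{Z(r)}\,dr+\int_s^tW([0,U(r)]\times dr).
\end{aligned}
\end{equation}
The process $4Z$ is a squared Bessel process of dimension $4$, so $Z(t)>0$ for $t>0$. Trajectories do not cross. For a pair $a=(t_a,x_a)$ of rationals with $t_a>0$ and $0\le x_a\le1$, let $U_a$ be the trajectory with $U_a(t_a)=x_aZ(t_a)$.

A {\it monotone graph} is a curve in the plane along which both coordinates are nondecreasing. For $s\le t$, let $\Gamma^{s,t}$ be the monotone graph that joins $(0,0)$ to $(Z(s),Z(t))$ and passes through all points $(U_a(s),U_a(t))$ with $t_a\le s$. It is unique because the points $U_a(s)$ are dense in $[0,Z(s)]$, see Section~\ref{sbsc:limit}. The family $\Gamma$ is the monotone flow solving the SPDE.

Now take an infinite tree. For $m\le m'$ and $0\le i\le X_m$, let $U(i,m,m')$ be the number of descendants in generation $m'$ of the first $i$ vertices of generation~$m$. Given $\alpha>0$, let $\Gamma_n^{s,t}$ be the broken line through the points
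\[
 \frac1{\alpha n}\bigl(i,\ U(i,[ns],[nt])\bigr),\qquad i=0,\ldots,X_{[ns]}.
\]

\begin{theorem}\label{th:flow}
In the setting of Theorem~\ref{th:therm}, there is $\alpha>0$ such that, under $P$ and for every $T$, the flow $\Gamma_n$ converges in distribution to $\Gamma$ with respect to the distance
\[
 \sup_{0\le s\le t\le T}d_{\rm Hausdorff}(\Gamma_1^{s,t},\Gamma_2^{s,t}).
\]
In particular, $X_{[nt]}/(\alpha n)$ converges in distribution to $Z(t)$, locally uniformly in $t$.
\end{theorem}

\begin{remark}\rm
As $\eps\to0$, we have $g\to1/(4|S|)$ and $\alpha\to2$. These are the values for uniform plane trees with independent spins.
\end{remark}

Adding $\eps$ to $V$ and $\eps|\eta|$ to $V_0$ multiplies all weights by $e^{\eps(2N-1)}$. So, after doubling $\eps$, we assume throughout the proofs that
\[
 0\le V\le\eps,\qquad0\le V_0(\eta)\le\eps|\eta|.
\]
We put $\delta=\eps^{1/25}$ and always take $\eps$ small enough. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ depend only on $S$ and $R$.

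\section{One generation}\label{sec:one}

\subsection{Potentials}

Let $\Omega=S^\Z$. For $\omega\in\Omega$, let $\omega^i$ be the shift of $\omega$ that has $\omega(i)$ at the origin. For a word $\eta$, $\eta^i\in\Omega$ is its periodic extension shifted in the same way. For $\chi:\Omega\to\R$ we write
\[
 \Sigma\chi(\eta)=\sum_{i=1}^{|\eta|}\chi(\eta^i),\qquad
 |\chi|_s=\|\chi\|_\infty+\sup_{k\ge1}k^s\var_k\chi,
\]
where $\var_k\chi$ is the supremum of $|\chi(\omega)-\chi(\tilde\omega)|$ over sequences agreeing on $(-k,k)$. A function is {\it local} if it depends on finitely many coordinates. We also use $L$ for the function $\eta\mapsto|\eta|$, and put $\|\Phi\|_0=\sup_{\eta\ne\emptyset}|\Phi(\eta)|/|\eta|$.

Fix a letter $o\in S$. A {\it potential} is a function of words of the form
\[
 \Phi(\eta)=\theta|\eta|+\sum_{i=1}^{|\eta|}\sum_{k\ge0}J\bigl(\eta(i)\ldots\eta(i+k)\bigr),\qquad
 \|\Phi\|:=\sup_v|v|^{20}|J(v)|<\infty,
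\]
where $J(v)=0$ whenever $v$ begins or ends with $o$. The values of $\Phi$ on the words $vo\ldots o$ determine $\theta$ and $J$. We call $\theta=\Phi(o)$ the {\it tilt}. Note that $\|\Phi-\theta L\|_0\le2\|\Phi\|$. A potential is {\it good} if $|\theta|\le1/20$ and $\|\Phi\|\le\delta$, and {\it admissible} if $|\theta|\le1/10$ and $\|\Phi\|\le2\delta$. Good potentials form a compact set for $\|\cdot\|_0$.

\begin{lemma}\label{lm:interp}
If $|\phi|_{42}<\infty$, then $\Sigma\phi$ is a potential and $\|\Sigma\phi\|^2\le C\|\Sigma\phi\|_0\,|\phi|_{42}$.
\end{lemma}
\bpf Subtracting a constant, we may assume that $\phi(\ldots ooo\ldots)=0$. Put $a=\|\Sigma\phi\|_0$ and $b=|\phi|_{42}$. We may assume $0<a\le b$. Let $G(v)$ be the sum of $\phi$ over all shifts of $\ldots oovoo\ldots$. Put $J(v)=G(v)-G(v')-G(v'')+G(v''')$, where $v',v'',v'''$ are obtained by replacing the first, the last, and both of these letters by $o$. Then $G(v)$ is the sum of $J$ over all subwords of $v$. Every site is far from at least one end of $v$, so $|J(v)|\le Cb|v|^{-41}$. Taking for $v$ many copies of $\eta$ shows that $\Sigma\phi$ is the potential defined by~$J$.

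If we append $2m$ letters $o$ to $v$, the value of $\Sigma\phi$ on the resulting word differs from $G(v)$ by at most $Cb(|v|+m)m^{-42}$. Hence $|J(v)|\le C(|v|+m)(a+bm^{-42})$. Take $m=\lceil(b/a)^{1/42}\rceil$. Use this bound for $|v|\le m$ and the previous one for $|v|>m$. \epf

\subsection{Correlations within a slice}

Let $\pi(w)=\frac12(2|S|)^{-|w|}$. This is a probability distribution on words, under which $|w|$ has mean $1$ and variance $2$. We have
\[
 \log\sum_w\pi(w)e^{\theta|w|}=F(\theta):=-\log(2-e^\theta),\qquad F(\theta)-\theta\ge(e^\theta-1)^2.
\]
Let $\xi_i$ be the sum of $V$ over the positions in blocks $i-R+1,\ldots,i$, with $\xi_i=0$ if $\eta'=\emptyset$. No other term of $H$ involves the letter $\eta(i)$. Put $\varphi_i=1-e^{-\xi_i}$.

A {\it system} is given by a nonempty word $\eta$, an admissible potential $\Phi$ with tilt $\theta$, and {\it sources} $a_i$ with $|a_i|\le\eps^{-1/2}$. It defines the probability measure
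\begin{equation}\label{eq:system}
 \Pp_\eta(w_1,\ldots,w_L)\propto\prod_i\pi(w_i)\,\exp\Bigl(H(\sigma)+\Phi(\eta')+\sum_ia_i\varphi_i\Bigr).
\end{equation}
We allow sources in this subsection. Afterwards they vanish, except in the proof of Lemma~\ref{lm:entropy}. The next proof combines a random-cluster representation \cite{ES} with the exchange argument of disagreement percolation \cite{vdB}.

\begin{lemma}\label{lm:slice}
The following holds for all systems.
\begin{enumerate}
\item $\E_\eta e^{|w_i|/4}\le C$ and $\Pp_\eta\{w_i\ne\emptyset\}\ge c$. The probability that $k\le L$ given blocks contain fewer than $ck$ upper letters is at most $Ce^{-ck}$.
\item Let two systems with the same $\Phi$, possibly of different lengths, have the same letters and sources on an arc made of an arc $I$ and $k$ more sites on each side. Then the two laws of $(w_i)_{i\in I}$ are within $Ck^{-16}$ in total variation.
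\item An event determined by the blocks of an arc and an event determined by the blocks at distance more than $k$ from it have covariance $O(k^{-16})$.
\item The law of any $k$ blocks is within $Ck(\delta+|\theta|)$ of $\pi^{\otimes k}$ in total variation.
\end{enumerate}
\end{lemma}
\bpf We first make all terms nonnegative. Add $2\delta|v|^{-20}$ to each $J(v)$. Add to each $a_i\varphi_i$ the number of positions in blocks $i-R+1,\ldots,i$, multiplied by $\delta$. These changes are compensated by replacing $\theta$ with $\theta'=\theta+O(\delta)$. Assign each $V$-term, $J$-term and source term to the shortest interval of blocks in which the views or letters defining it can be read. Let $u_{i,k}\ge0$ be the sum of the terms assigned to $[i,i+k]$, where $1\le i\le L$ and $k\ge0$. The weight of a configuration becomes
\begin{equation}\label{eq:weight}
 \prod_i\pi(w_i)e^{\theta'|w_i|}\prod_{i,k}e^{u_{i,k}}.
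\end{equation}
When all blocks are empty we set all $u_{i,k}=0$. This changes the weight of that one configuration by a factor $e^{O(\delta L)}$. Its probability is at most $(2e^{F(-1/10)-C\delta})^{-L}\le0.6^L$ before and after the change, so it suffices to prove the lemma for \eqref{eq:weight}.

Suppose we replace $w_i=w$ by $\tilde w$ without altering the first $R$ upper letters read from the beginning of block $i$. Only the views from block $i$ and from $R$ preceding positions can change. So $\sum u_{j,k}$ changes by $O(\delta(1+|w|+|\tilde w|))$. We compare in this way a long word with its first $R$ letters, and the empty word with a copy of the next $R$ upper letters. This gives
\begin{equation}\label{eq:finite-energy}
 \E[e^{|w_i|/4}\,|\,\mbox{other blocks}]\le C,\qquad\Pp\{w_i\ne\emptyset\,|\,\mbox{other blocks}\}\ge c.
\end{equation}
(If all other blocks are empty, the second bound follows from $u_{j,k}\ge0$.)

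Let $n$ be the number of nonempty blocks strictly inside $[i,i+k]$. A $V$-term or a source term can be assigned to this interval only if $n<2R$, and a term $J(v)$ only if $|v|>n$. Hence $u_{i,k}$ is at most $C\delta(1+n)^{-19}$ times the number of positions in the first $\min(R,k+1)$ blocks of the interval. By \eqref{eq:finite-energy}, $n$ dominates a binomial variable, and for $k<L$
\begin{equation}\label{eq:reach}
 \E[u_{i,k}^2\,|\,\mbox{blocks outside }[i,i+k]]^{1/2}\le C\delta(1+k)^{-19}.
\end{equation}
For $k\ge L$ the same bound holds without conditioning, since each full turn around the cycle meets all nonempty blocks.

Given the blocks, declare the intervals $[i,i+k]$ {\it active} independently with probabilities $1-e^{-u_{i,k}}\le u_{i,k}$. The joint weight is \eqref{eq:weight} with the second product replaced by the product of $e^{u_{i,k}}-1$ over the active intervals. Conditionally on the event that no active interval meets $k$ given blocks, these blocks are independent with law proportional to $\pi(w)e^{\theta'|w|}$. So parts 1 and~4 follow from \eqref{eq:finite-energy} and \eqref{eq:reach}.

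Take independent samples of two systems. A gap between consecutive blocks is {\it free} if no active interval of either sample contains both blocks. We claim that if both lengths are at least $3k$, then
\begin{equation}\label{eq:free}
 \Pp\{\mbox{none of $k$ given consecutive gaps is free}\}\le C\delta k^{-16}.
\end{equation}
Intervals longer than $k$ contribute $O(\delta k^{-17})$. If the gaps are covered by shorter ones, choose a minimal covering family and order it from left to right. Let its members cover $k_1,\ldots,k_m$ gaps. The odd-numbered members have no blocks in common, and neither have the even-numbered ones. By the Cauchy--Schwarz inequality and \eqref{eq:reach}, they are all active with probability at most $\prod C\delta k_j^{-19}$. Given the lengths, there are at most $\prod2k_j$ families, because each member covers the first gap left by its predecessors. Since $k\le\prod2k_j$, the total is at most $k^{-16}\sum_{m\ge1}(C\delta\sum_jj^{-2})^m$. This proves \eqref{eq:free}.

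In the setting of part 2, exchange between the two samples all blocks and active intervals lying between the first and the last free gap of the common arc. This preserves the product of the two weights and the set of free gaps, so it is a measure preserving involution. By \eqref{eq:free}, it exchanges all blocks of $I$ except with probability $O(k^{-16})$. This proves part 2. Two samples of the same system give part 3. \epf

By part 2, systems built on longer and longer pieces of $\omega\in\Omega$ converge to a measure $\Pp_\omega$ on $(w_i)_{i\in\Z}$. The lemma remains valid for these infinite systems.

An {\it observable of order $s$ and size $b$} is a family $Y_i$, obtained by evaluating one function on the slice seen from block $i$, with two properties in every system. First, $\|Y_i\|_{L^8}\le b$. Second, for $1\le k\le L$, $Y_i$ is within $bk^{-s}$ in $L^8$ of a fixed function of the blocks $i-k,\ldots,i+k$. By part 1 of the lemma, the sum
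\[
 Y_i^\chi=\sum_{j\ {\rm child\ of}\ i}\chi\bigl((\eta')^j\bigr)
\]
has order $s$ and size $C|\chi|_s$ for $1\le s\le8$. Likewise, $\varphi_i$ and the sum of $V$ over block $i$ have order $8$ and size $C\eps$. The sum of the $J$-terms starting in $w_i$ has order $8$ and size $C\|\Phi\|$.

\begin{lemma}\label{lm:obs}
Let $Y,Y'$ have order $s\in[1,8]$ and sizes $b,b'$. If two systems agree on an arc $[i-k,i+k]$, their expectations of $Y_i$ differ by at most $Cbk^{-s}$. In every system, $|\Cov(Y_i,Y_j')|\le Cbb'(1+{\rm dist}(i,j))^{-s}$. If $s\ge4$, then for all real $x_i$,
\begin{equation}\label{eq:fourth}
 \Bigl\|\sum x_i(Y_i-\E Y_i)\Bigr\|_{L^4}\le Cb\Bigl(\sum x_i^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}
\bpf Replace the observables by their local approximations and apply parts 2 and 3 of Lemma~\ref{lm:slice}. For the covariances use Davydov's inequality \cite{Dav}: $|\Cov(f,f')|\le C\beta^{1/2}\|f\|_{L^p}\|f'\|_{L^{p'}}$ if $1/p+1/p'=1/2$ and $\beta$ bounds the covariances of the corresponding events. The same argument applies to products of up to three observables. For \eqref{eq:fourth} we may assume that the indices lie in a half of the cycle. If four ordered indices have spacings $d_1,d_2,d_3$, the expectation of the product of the centered variables is then at most
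\[
 Cb^4\bigl((1+d_1)^{-s}(1+d_3)^{-s}+(1+\max d_j)^{-s}\bigr)
\]
in absolute value. Summation gives \eqref{eq:fourth}. \epf

In particular, the positive operator
\[
 A_\Phi\chi(\omega)=\E_\omega Y_0^\chi
\]
satisfies $|A_\Phi\chi|_s\le C|\chi|_s$ for $1\le s\le8$, and $c\le A_\Phi1\le C$. It plays the role of the mean matrix of a multitype branching process.

\subsection{The renormalization map}

For a parameter $\lambda\in[-\delta,\delta]$, to be chosen later, define the transfer operator
\[
 \Tc f(\eta)=e^{\lambda|\eta|}\sum_{w_1,\ldots,w_L}\prod_i\pi(w_i)\,e^{H(\sigma)}f(\eta'),\qquad\Tc f(\emptyset)=f(\emptyset).
\]

\begin{lemma}\label{lm:R}
For admissible $\Phi$ with tilt $\theta$ there is a continuous $\phi$ such that, with $\Rc\Phi=\Sigma\phi$,
\[
 \log\Tc e^\Phi=\Rc\Phi+O(\delta L^{-7}),\qquad\|\Rc\Phi-(\lambda+F(\theta))L\|_0\le C(\eps+\|\Phi\|).
\]
The map $\Rc$ does not depend on $V_0$, preserves pointwise order, and is Lipschitz for $\|\cdot\|_0$. If $\Phi$ is good, $\chi$ is continuous, and admissible potentials $\Phi_t$ satisfy $\|\Phi_t-\Phi-t\Sigma\chi\|_0=o(t)$, then
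\begin{equation}\label{eq:chain}
 \|\Rc\Phi_t-\Rc\Phi-t\Sigma A_\Phi\chi\|_0=o(t).
\end{equation}
\end{lemma}
\bpf Multiply $V,V_0,J$ by $t\in[0,1]$. At $t=0$ we have $\log\Tc e^\Phi=(\lambda+F(\theta))L$. The derivative in $t$ is $\sum_i\E_\eta Y_i+O(\eps L\,0.6^L)$, where $Y$ has order $8$ and size $C(\eps+\|\Phi\|)$. By Lemma~\ref{lm:obs}, $\E_\eta Y_i=\E_{\eta^i}Y_0+O(\delta L^{-8})$, where the second expectation refers to the infinite system. Integrating in $t$ proves the first statement.

It follows that $\Rc\Phi(\eta)$ is the limit of $\frac1k\log\Tc e^\Phi$ evaluated on $k$ copies of~$\eta$. So $\Rc$ preserves order. It is Lipschitz because $\E_\eta|\eta'|\le CL$ along any segment of admissible potentials. If $\chi$ is local, then $\Phi+t\Sigma\chi$ is admissible for small $t$ by Lemma~\ref{lm:interp}. The first two derivatives of $\log\Tc e^{\Phi+t\Sigma\chi}$ are the mean and the variance of $\sum Y_i^\chi$, and the variance is at most $C|\chi|_8^2L$. This gives \eqref{eq:chain} in that case. The general case follows by uniform approximation of $\chi$ and the Lipschitz property. \epf

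The lemma does not say that $\Rc\Phi$ is a potential, since the estimates lose several powers of the distance. The next two sections repair this.

\section{Loss of memory}\label{sec:memory}

The goal of this section is to show that a long product of operators $A_\Phi$ is close to an operator of rank one. For potentials, and more generally for functions of the form $\Sigma\phi$ with continuous $\phi$, put
\[
 \langle\Psi,\Phi\rangle=\lim_{L\to\infty}\frac1L\log\sum_{|\eta|=L}(e^\lambda|S|)^{-L}e^{\Psi(\eta)+\Phi(\eta)}.
\]
This quantity is $1$-Lipschitz for $\|\cdot\|_0$ in each argument.

Let $\Psi,\Phi$ be good. In the Gibbs specification of $\Psi+\Phi$ on $\Omega$, changing the spin at $i$ multiplies the conditional probabilities at $j$ by at most $e^{\gamma_{ij}}$, where $\gamma_{ij}=C\delta|i-j|^{-18}$. We use two known consequences.

First, the Gibbs measure $\nu$ is unique, shift invariant and tail trivial, and the derivative of $\langle\Psi,\Phi\rangle$ in a direction $\Sigma\chi$ equals $\nu(\chi)$, see \cite[Chapters 7, 8, 16]{Geo}.

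Second, by \cite[Theorem 2.1]{CMT}, a positive measure on a finite product of finite sets for which $\max_i\sum_j\gamma_{ij}$ is below an absolute constant satisfies $\Ent f\le2\sum_i\E\Ent_if$. Here $\Ent f=\E f\log f-\E f\log\E f$, and $\Ent_i$ is taken conditionally on all coordinates except the $i$-th. Tail triviality extends this inequality to $\nu$. The one-site conditional probabilities are bounded below, so we get the logarithmic Sobolev inequality
\begin{equation}\label{eq:lsi}
 \Ent_\nu(f^2)\le C\sum_{i\in\Z}\nu\bigl((f-f_i)^2\bigr)
\end{equation}
for bounded $f$ and any functions $f_i$ not depending on $\omega(i)$. By the Holley--Stroock argument \cite{HS}, it survives with another constant if $\nu$ is multiplied by a density bounded above and below.

Exchanging the roles of lower and upper letters turns $V$ into another interaction $V^*$. Let $\Tc^*$ and $\Rc^*$ be the corresponding maps, with $V_0^*=0$.

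\begin{lemma}\label{lm:reversal}
Let $\Psi,\Phi$ be good. Then $\langle\Psi,\Rc\Phi\rangle=0$ iff $\langle\Rc^*\Psi,\Phi\rangle=0$. Suppose this holds and $\Rc^*\Psi,\Rc\Phi$ are good. Let $\nu,\nu'$ be the Gibbs measures of $\Psi+\Rc\Phi$ and $\Rc^*\Psi+\Phi$. Then $\nu(A_\Phi\chi)=\nu(A_\Phi1)\,\nu'(\chi)$ for all continuous $\chi$.
\end{lemma}
\bpf Consider the sum of $|\sigma|^{-1}(2|S|)^{-|\sigma|}e^{\Psi(\eta)+H(\sigma)+\Phi(\eta')}$ over all words $\sigma$ containing letters of both types. The summand is rotation invariant, so we can rotate $\sigma$ to end with a lower letter, or to end with an upper one. Up to the convergent contribution of words with one type of letters, the sum therefore equals each of
\[
 \sum_{\eta\ne\emptyset}\frac{e^{\Psi(\eta)}\,\Tc e^\Phi(\eta)}{|\eta|(e^\lambda|S|)^{|\eta|}}\qquad\mbox{and}\qquad
 \sum_{\eta\ne\emptyset}\frac{\Tc^*e^\Psi(\eta)\,e^{\Phi(\eta)}}{|\eta|(e^\lambda|S|)^{|\eta|}}.
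\]
So it is impossible that one of the two pairings is negative and the other positive. Applying this to $\Psi\pm tL$ and to $\Phi\pm tL$, with $t\to0$, gives the first claim.

Let $\chi$ be local with $\nu'(\chi)<0$. For small $t>0$ we have $\langle\Rc^*\Psi,\Phi+t\Sigma\chi\rangle<0$, hence $\langle\Psi,\Rc(\Phi+t\Sigma\chi)\rangle\le0$. By \eqref{eq:chain}, $\nu(A_\Phi\chi)\le0$. For a general local $\chi$, apply this to $\pm(\chi-\nu'(\chi))-t$ and let $t\downarrow0$. \epf

We write $D(\cdot\,|\,\cdot)$ for relative entropy. The next lemma is the key estimate. Entropy suits our problem because it cannot increase when the blocks are concatenated and their boundaries are forgotten. The way \eqref{eq:lsi} is used below is a variant of the Herbst argument, cf.~\cite{BG}.

\begin{lemma}\label{lm:entropy}
Let $\Phi$ be good and let $\psi>0$ be continuous, with $\max\psi\le b\min\psi$. Define the Markov kernel $Kf=A_\Phi(\psi f)/A_\Phi\psi$ on $\Omega$. Suppose a probability measure $\hat\nu$ satisfies \eqref{eq:lsi} with constant $b$. Then for every probability measure~$\mu$,
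\[
 D(\mu K\,|\,\hat\nu K)\le C(b)\,\eps^{1/4}D(\mu\,|\,\hat\nu).
\]
\end{lemma}
\bpf Constants in this proof may depend on $b$. Let $\Pi_\omega$ be the law of a slice with a distinguished child of vertex $0$, obtained from $\Pp_\omega$ by giving each child the weight $\psi$. Then $K(\omega,\cdot)$ is the law of the upper sequence seen from that child. We first show that for any probability measure $Q$,
\begin{equation}\label{eq:transport}
 \sum_i\bigl(Q(\varphi_i)-\Pi_\omega(\varphi_i)\bigr)^2\le2\eps^{1/2}D(Q\,|\,\Pi_\omega).
\end{equation}
Let $x_i=Q(\varphi_i)-\Pi_\omega(\varphi_i)\in[-1,1]$ for $i$ in a finite set. Put $Y=\sum x_i(\varphi_i-\Pi_\omega(\varphi_i))$ and $|x|^2=\sum x_i^2$. Tilt $\Pi_\omega$ by $e^{tY}$, where $0\le t\le\eps^{-1/2}$. The resulting law of the slice has density at most $C|w_0|$ with respect to the system with sources $tx_i$. By the Cauchy--Schwarz inequality and \eqref{eq:fourth}, the variance of $Y$ under the tilted law is at most $C\eps^2|x|^2$. Hence $\log\Pi_\omega(e^{tY})\le C\eps^2t^2|x|^2$. The entropy inequality at $t=\eps^{-1/2}$ gives $\eps^{-1/2}|x|^2\le D(Q|\Pi_\omega)+C\eps|x|^2$, which proves \eqref{eq:transport}.

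Take a bounded $f$ with $\hat\nu K(e^f)=1$, and put
\[
 G=2\log Ke^{f/2},\qquad\Delta=\log Ke^f-G\ge0.
\]
Let $Q_\omega$ be $\Pi_\omega$ tilted by $e^{f/2}$. By Jensen's inequality, $D(Q_\omega|\Pi_\omega)\le\Delta(\omega)$. Tilting $\Pi_\omega$ by $e^{-\xi_i}=1-\varphi_i$ removes all dependence on $\omega(i)$. So the function
\[
 G_i(\omega)=2\log\frac{\Pi_\omega(e^{f/2}(1-\varphi_i))}{\Pi_\omega(1-\varphi_i)}=G(\omega)+2\log y_i,\qquad
 y_i=\frac{1-Q_\omega(\varphi_i)}{1-\Pi_\omega(\varphi_i)},
\]
does not depend on $\omega(i)$. We have $y_i\le1+C\eps$, so $|1-y_i^\kappa|\le C\kappa|1-y_i|$ for $1\le\kappa\le1/\eps$. Apply \eqref{eq:lsi} to $e^{\kappa G/2}$ and $e^{\kappa G_i/2}$, and then use \eqref{eq:transport}. If $\mu_*$ denotes $\hat\nu$ tilted by $e^{\kappa G}$, we obtain
\[
 D(\mu_*|\hat\nu)\le C\kappa^2\eps^{1/2}\mu_*(\Delta)\le\mu_*(\Delta)\qquad\mbox{for }\kappa=c\,\eps^{-1/4}.
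\]
On the other hand, $\hat\nu(e^{G+\Delta})=1$ implies $\mu_*(G+\Delta)\le D(\mu_*|\hat\nu)$. Therefore $\mu_*(G)\le0$, and
\[
 \log\hat\nu(e^{\kappa G})=\kappa\mu_*(G)-D(\mu_*|\hat\nu)\le0.
\]
Consequently $\mu K(f)\le\mu(G)\le\kappa^{-1}D(\mu|\hat\nu)$. The supremum of the left side over $f$ is $D(\mu K|\hat\nu K)$. \epf

\begin{lemma}\label{lm:forget}
Let $\Phi_0,\ldots,\Phi_n$ and $\Psi_0,\ldots,\Psi_n$ be good, $n\ge1$, with $\Phi_{j-1}=\Rc\Phi_j$, $\Psi_j=\Rc^*\Psi_{j-1}$ and $\langle\Psi_j,\Phi_j\rangle=0$. Put $A_j=A_{\Phi_j}$, and let $\nu_j$ be the Gibbs measure of $\Psi_j+\Phi_j$. Then
\[
 \left\|\frac{A_1\cdots A_n\chi}{A_1\cdots A_n1}-\nu_n(\chi)\right\|_\infty\le\rho^n|\chi|_1,\qquad\rho=C\eps^{1/12}.
\]
\end{lemma}
\bpf We use induction on $n$. Put $\psi_j=A_{j+1}\cdots A_n1$ and $\psi_n=1$. For $j<n$,
\[
 \psi_j=A_{j+1}1\cdot\prod_{k=j+1}^{n-1}\frac{A_{j+1}\cdots A_k(A_{k+1}1)}{A_{j+1}\cdots A_k1}.
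\]
By the induction hypothesis the $k$-th factor is a constant times $1+O(\rho^{k-j})$. So, once $\rho$ is small, $\max\psi_j/\min\psi_j$ is at most twice the same ratio for $A_{j+1}1$. This bound does not involve the constant in the definition of $\rho$.

Let $\hat\nu_j=\psi_j\nu_j/\nu_j(\psi_j)$ and $K_jf=A_j(\psi_jf)/\psi_{j-1}$. Lemma~\ref{lm:reversal} gives $\hat\nu_{j-1}K_j=\hat\nu_j$, and Lemma~\ref{lm:entropy} applies at every step with the same $b$. The ratio in the statement is $f=K_1\cdots K_n\chi$. Given $\omega$, let $\mu$ be $\hat\nu_0$ conditioned to agree with $\omega$ on $(-k,k)$. Then $D(\mu|\hat\nu_0)\le Ck$, and Pinsker's inequality yields
\[
 |\mu(f)-\nu_n(\chi)|\le\|\chi\|_\infty\sqrt{k\,(C\eps^{1/4})^n}.
\]
The $A_j$ are bounded for $|\cdot|_1$, so $|f(\omega)-\mu(f)|\le\var_kf\le C^n|\chi|_1/k$. Take $k=\lceil\eps^{-n/12}\rceil$. \epf

\section{The critical fixed point}\label{sec:fixed}

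\subsection{Iterates remain good}

Let $\Tc_t,\Rc_t$ correspond to the interaction $tV$, $t\in[0,1]$. A {\it tower of height $k\ge1$} is a sequence
\[
 \Phi_k=\theta L,\qquad\Phi_{k-1}=\Rc_t\Phi_k,\qquad\Phi_{j-1}=\Rc\Phi_j\quad(1\le j<k),
\]
in which $\Phi_1,\ldots,\Phi_k$ are good. We call $\Phi_0$ its {\it base}, and $\Phi_0(o)$ the tilt of the base.

\begin{lemma}\label{lm:range}
The base of a tower of height $k$ equals $\Sigma\phi$ with $|\phi|_{42}\le C^k$.
\end{lemma}
\bpf We use a transfer matrix acting in the horizontal direction. Take $V_0=0$ and let $\Zc=\Tc^{k-1}\Tc_te^{\Phi_k}$. Then $\Zc(\eta)$ is a sum over forests of height at most $k$ with roots $\eta$. By Lemma~\ref{lm:R}, $\log\Zc=\Phi_0+O(k)$.

A {\it boundary state} $\iota$ consists of $R$ spins for each of the generations $1,\ldots,k$ and $R$ types for each of the $k$ slices. There are at most $C^k$ states. Suppose the roots of a forest $f$ are consecutive letters of $\omega\in\Omega$. Instead of closing $f$ into a cycle, continue it to the right by the subsequent letters of $\omega$ and by the lists in $\iota$. All views can then be read, and this defines a weight $W(f|\iota)$. The first $R$ entries of the continued lists form a new state $f\iota$. Let $M_i(\iota',\iota)$ be the sum of $W(f|\iota)$ over single trees $f$ with root $\omega(i)$ and $f\iota=\iota'$. The matrix $M_i$ depends only on $\omega(i),\ldots,\omega(i+R-1)$, and $M_1\cdots M_n$ gives the corresponding sums over forests. Let $\Zc_n$ be the sum of its entries.

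For any state $\iota$ and any $R+1$ roots, there is a forest $f_\iota$ with $R+1$ vertices in every generation whose lists begin as prescribed by $\iota$. Its weight is at least $C^{-k}$. Appending it to a forest with $n$ roots and closing the cycle, we get
\begin{equation}\label{eq:compare}
 \Zc_n\le C^k\Zc\bigl(\omega(1)\ldots\omega(n+R+1)\bigr).
\end{equation}
If $\omega$ has period $n$, then also $\Zc(\omega(1)\ldots\omega(n))\le\Zc_n$. To see this, choose $\iota$ according to the periodic continuation of the forest, arbitrarily on empty generations, and use $V\ge0$.

By \eqref{eq:compare} and the existence of the forests $f_\iota$, all entries of a product of $R+1$ consecutive matrices lie in $[C^{-k},C^k]$. The column sums of one matrix lie in $[c,C^k]$, the lower bound coming from a childless root. By Birkhoff's theorem \cite{Bir}, a nonnegative matrix without zero rows does not increase Hilbert's projective distance, and a matrix with entries in $[1/b,b]$ contracts it by the factor $1-b^{-2}$. So the vectors $M_1\cdots M_n\ONE$, normalized to have sum~$1$, converge to a vector $v(\omega)$. The function $\phi(\omega)=\log\|M_0v(\omega)\|_{\ell^1}$ satisfies
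\[
 \|\phi\|_\infty\le Ck,\qquad\var_m\phi\le Ck\exp(-m/C^k).
\]
Finally, $\Sigma\phi(\eta)$ is the logarithm of the Perron eigenvalue of the product over one period of $\eta$. By the two comparisons with $\Zc$, it equals $\Phi_0(\eta)$. \epf

\begin{lemma}\label{lm:tower}
If the base of a tower has tilt in $[-1/20,1/20]$, then it is a good potential.
\end{lemma}
\bpf We argue by induction on the height $n$, for $V$ and $V^*$ simultaneously. Let $t$ be the parameter of the tower and $\theta_j=\Phi_j(o)$. The plan is to switch off the slices one at a time, starting from the top.

If $n=1$, Lemmas \ref{lm:R}, \ref{lm:range} and \ref{lm:interp}, applied to $\Phi_0-(\lambda+F(\theta_1))L$, give
\begin{equation}\label{eq:height-one}
 \|\Phi_0\|\le C\eps^{1/2}\le\delta.
\end{equation}
Let $n\ge2$. We have $\theta_{j-1}=F(\theta_j)+O(\delta)$, all tilts lie in $[-1/20,1/20]$, and $F(\theta)-\theta>0.002$ near $\theta=\pm1/20$. Hence there is a margin:
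\begin{equation}\label{eq:margin}
 \theta_j\le0.049\quad(1\le j\le n),\qquad\theta_j\ge-0.049\quad(1\le j\le n-1).
\end{equation}

Let $\Psi_1$ be the multiple of $L$ with $\langle\Psi_1,\Phi_1\rangle=0$, and put $\Psi_{j+1}=\Rc^*\Psi_j$. Then $\Psi_1,\ldots,\Psi_{n-1}$ are good and $\langle\Psi_j,\Phi_j\rangle=0$. Indeed, at each step the pairing vanishes by Lemma~\ref{lm:reversal}. This forces $\Psi_j(o)=-\theta_j+O(\delta)$, and then \eqref{eq:margin} and the induction hypothesis show that $\Psi_j$ is good.

Put $t_n=t$ and $t_k=1$ for $k<n$. For $2\le k\le n$ and $0\le s\le t_k$, define $\theta(k,s)$ by
\begin{equation}\label{eq:tune}
 \langle\Psi_{k-1},\Rc_s(\theta(k,s)L)\rangle=0.
\end{equation}
As a function of $\theta$, the left side increases with slope at least $c$ and equals $F(\theta)-F(\theta_k)+O(\delta)$. It is continuous and nondecreasing in $s$. So $\theta(k,s)$ is well defined and continuous in $s$, with $\theta(k,s)=\theta_k+O(\delta)$ and $\theta(n,s)\ge\theta(n,t)=\theta_n$. By \eqref{eq:margin}, $|\theta(k,s)|\le1/20$.

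Build the sequence $\Phi_j^{k,s}$, $0\le j\le k$, from the parameters $s$ and $\theta(k,s)$. It is a tower. Indeed, successively for $j=k-1,\ldots,1$, we have $\langle\Psi_j,\Phi_j^{k,s}\rangle=0$, so the tilt is $\theta_j+O(\delta)$, and $\Phi_j^{k,s}$ is good by the induction hypothesis. Clearly $\Phi_0^{n,t}=\Phi_0$. Also, $\Phi_{k-1}^{k,0}$ is a multiple of $L$. So Lemma~\ref{lm:reversal} and the uniqueness in \eqref{eq:tune} give $\Phi_0^{k,0}=\Phi_0^{k-1,1}$ for $k\ge3$, while $\Phi_0^{2,0}$ satisfies \eqref{eq:height-one}.

As in Lemma~\ref{lm:R}, $\Rc_s(\theta L)$ is differentiable in $(s,\theta)$ for $\|\cdot\|_0$. Its partial derivatives are $\Sigma\chi_1$ and $\Sigma\chi_2$, where $\chi_1$ is the expected sum of $V$ over block~$0$ and $\chi_2=\E_\omega|w_0|\ge c$. Let $\nu$ be the Gibbs measure of $\Psi_{k-1}+\Phi_{k-1}^{k,s}$. Differentiating \eqref{eq:tune}, we find $\partial_s\theta=-\nu(\chi_1)/\nu(\chi_2)=O(\eps)$. Thus $\partial_s\Phi_{k-1}^{k,s}=\Sigma\chi$, with $|\chi|_1\le C\eps$ and $\nu(\chi)=0$. By \eqref{eq:chain},
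\[
 \partial_s\Phi_0^{k,s}=\Sigma A_1A_2\cdots A_{k-1}\chi,\qquad A_j=A_{\Phi_j^{k,s}}.
\]
Lemma~\ref{lm:forget}, applied to the levels $1,\ldots,k-1$, shows that $\|\partial_s\Phi_0^{k,s}\|_0\le C^k\rho^{k-2}\eps\le(C\rho)^k$. We integrate in $s$ and combine the result with Lemmas \ref{lm:range} and \ref{lm:interp}:
\[
 \|\Phi_0^{k,t_k}-\Phi_0^{k,0}\|\le(C\rho)^{k/2}.
\]
Summing over $k$ gives $\|\Phi_0\|\le C\eps^{1/24}\le\delta$. \epf

\subsection{Criticality}

\begin{lemma}\label{lm:critical}
There are $\lambda\in[-\delta,0]$ and a good potential $\Phi$ with $\Rc\Phi=\Phi$ and tilt $O(\sqrt\delta)$ such that $A=A_\Phi$ has the following property. There are a function $\psi$ and a probability measure $\nu$ on $\Omega$ with
\begin{equation}\label{eq:gap}
 A\psi=\psi,\qquad|\psi|_7\le C,\qquad\|A^n\chi-\nu(\chi)\psi\|_\infty\le C\rho^n|\chi|_1.
\end{equation}
Moreover, $\psi\to1$ uniformly as $\eps\to0$.
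\end{lemma}
\bpf Iterate $\Rc$ starting from $-L/20$. The first step increases the potential, so the orbit is increasing. By Lemma~\ref{lm:tower}, it consists of good potentials until the tilt exceeds $1/20$. Call $\lambda$ {\it stable} if this never happens. The value $-\delta$ is stable, because then $\Rc0\le0$. No positive value is stable: since $V\ge0$, we have $\Rc(\theta L)\ge(\theta+\lambda)L$. By continuity, stable values form a closed set. Let $\lambda$ be the largest one. By compactness the orbit converges to a good fixed point $\Phi$. Its tilt satisfies $F(\theta)-\theta=O(\delta)$, so $\theta=O(\sqrt\delta)$.

Let $\Psi_0$ be the multiple of $L$ with $\langle\Psi_0,\Phi\rangle=0$. By Lemmas \ref{lm:reversal} and \ref{lm:tower}, all its iterates under $\Rc^*$ have zero pairing with $\Phi$ and are good. So Lemma~\ref{lm:forget} applies for every $n$ with $A_j=A$. Since $A$ is positive, the intervals between the minimum and the maximum of $A^n\chi/A^n1$ are nested. They shrink to a point $\nu(\chi)$, which defines a probability measure, and $\|A^n\chi/A^n1-\nu(\chi)\|_\infty\le2\rho^n|\chi|_1$.

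Put $m=\nu(A1)$. Then $A^{n+1}1/A^n1=m+O(\rho^n)$, so $m^{-n}A^n1$ converges to a positive function $\psi$ with $A\psi=m\psi$. The last bound in \eqref{eq:gap} holds for $A/m$. The $n$-th increment of $m^{-n}A^n1$ is $O(\rho^n)$ in the uniform norm and $O(C^n)$ in $|\cdot|_8$. Since $|f|_7\le C\|f\|_\infty^{1/8}|f|_8^{7/8}$, we get $|\psi|_7\le C$. Lemma~\ref{lm:slice} shows that $A1\to1$ uniformly as $\eps\to0$, and hence $\psi\to1$.

It remains to show that $m=1$. Otherwise take a positive local $\chi$ so close to $\psi$ that $A\chi-\chi$ has everywhere the sign of $m-1$. Let $t>0$ be small and use \eqref{eq:chain}. If $m>1$, then $\Rc(\Phi-t\Sigma\chi)\le\Phi-t\Sigma\chi$. The orbit would then stay below $\Phi-t\Sigma\chi$, whereas it converges to $\Phi$. If $m<1$, then $\Rc(\Phi+t\Sigma\chi)\le\Phi+t\Sigma\chi$ even after $\lambda$ is slightly increased. A larger value of $\lambda$ would then be stable. \epf

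From now on $\lambda,\Phi,A,\psi,\nu$ are those of this lemma, and $g=e^\lambda/(4|S|)$.

\section{The infinite tree}\label{sec:chain}

The measures \eqref{eq:system} without sources define a Markov chain $(\eta_n)$ with absorbing state $\emptyset$. We denote its law, including the slices, by $\Pp_\eta$. It commutes with rotations of words. By Lemma~\ref{lm:R},
\[
 \Tc e^\Phi=e^{\Phi+r},\qquad|r|\le C\delta L^{-7},\qquad r(\emptyset)=0.
\]
We put $\Lambda_n=\sum_{m<n}r(\eta_m)$ and $B_n=\sum_{m<n}X_m$.

The {\it mass} of an arc $I$ of $\eta$ is $M_I=\sum_{i\in I}\psi(\eta^i)$, and $M=\Sigma\psi$ is the total mass. Let $\Delta M_I$ be the mass of the children of $I$ minus $M_I$. Put
\[
 q(\omega)=\sum_{i\in\Z}\Cov_\omega(Y_0^\psi,Y_i^\psi),\qquad Q_I=\sum_{i\in I}q(\eta^i),\qquad\alpha=\nu(q).
\]
By Lemma~\ref{lm:obs} and part 4 of Lemma~\ref{lm:slice}, $q$ is continuous and tends to $2$ uniformly as $\eps\to0$. Lemma~\ref{lm:obs} and $A\psi=\psi$ also give, for any arcs $I,I'$,
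\begin{equation}\label{eq:moments}
\begin{gathered}
 \E_\eta\Delta M_I=O(L^{-6}),\qquad\E_\eta\Delta M_I\Delta M_{I'}=Q_{I\cap I'}+O(1),\\
 \E_\eta(\Delta M_I)^4\le C|I|^2.
\end{gathered}
\end{equation}
So the chain behaves like a critical branching process. Sums over $n$ below stop at extinction.

\begin{lemma}\label{lm:green}
The chain dies out a.s. For all $\eta$ and $K\ge1$,
\begin{equation}\label{eq:green}
 \E_\eta\sum_nX_n^{-2}\le C,\qquad\E_\eta\sum_nX_n\ONE_{\{X_n\le K\}}\le CK\min(K,|\eta|).
\end{equation}
Both bounds remain true if the $n$-th term is multiplied by $e^{\Lambda_n}$. The function $z(\eta)=\E_\eta e^{\Lambda_\infty}$ takes values in $[1/2,2]$. There is a rotation invariant function $h$ with
\[
 h(\eta)=e^{r(\eta)}\E_\eta h(\eta_1),\qquad h=M+O(1),\qquad cL\le h\le CL.
\]
\end{lemma}
\bpf Let $f$ be convex with $|f'|\le1$. By \eqref{eq:moments}, the drift of $f(M)$ is at least $-CL^{-6}$. If $L$ exceeds a constant, the drift is at least $cL\min_{[M/2,2M]}f''-CL^{-6}$. Shorter words die in one step with probability at least $c$. Hence the bounded function $(1+M)^{-1}+C\ONE_{\{\eta=\emptyset\}}$ has drift at least $cL^{-2}$, which gives the first bound. The function $K^2/(K+M)$ has drift at least $cK^{-1}L\ONE_{\{L\le K\}}-CL^{-2}$ and can grow by at most $\min(K,M)$. This gives the second bound. By the first bound, $\E_\eta M(\eta_n)$ is bounded in $n$, while $X_n\to\infty$ on survival. So the chain dies out, by Fatou's lemma.

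The Markov property gives $\E_\eta(\sum|r(\eta_n)|)^k\le k!(C\delta)^k$ (Khas'minskii's argument). Therefore
\begin{equation}\label{eq:khas}
 \E_\eta\exp\Bigl(2\sum_n|r(\eta_n)|\Bigr)\le2.
\end{equation}
This bounds $z$. In the same way $\sum X_n^{-2}$ has a bounded second moment, and the Cauchy--Schwarz inequality gives the first weighted bound. For the second one, substitute $e^{\Lambda_n}=1+\sum_{m<n}e^{\Lambda_m}(e^{r(\eta_m)}-1)$ and apply \eqref{eq:green} at time $m$. The correction is at most $CK\,\E_\eta\sum e^{\Lambda_m}X_m^{-6}\le CK$.

Since $e^{r}\E_\eta M(\eta_1)-M=O(L^{-6})$, the limit $h(\eta)=\lim\E_\eta e^{\Lambda_n}M(\eta_n)\ge0$ exists, equals $M+O(1)$, and solves the equation. Thus $h\ge cL$ for long words. For short words the bound follows by making one step. \epf

Define the chain $\hP_\eta$ on nonempty words by giving the first $n$ steps the density
\begin{equation}\label{eq:doob}
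 e^{\Lambda_n}h(\eta_n)/h(\eta)
\end{equation}
with respect to $\Pp_\eta$. Its transitions have the form stated in Theorem~\ref{th:therm}, with $\mathfrak h=he^\Phi(2|S|)^{-L}$. Let $P$ be the law of this chain started from one vertex, whose spin has distribution proportional to $\mathfrak h$. Lemma~\ref{lm:green} gives
\begin{equation}\label{eq:green-hat}
 \hE_\eta\#\{n:X_n\le K\}\le CK\qquad\mbox{for all }\eta\ne\emptyset,\ K\ge1.
\end{equation}

\section{Convergence}\label{sec:convergence}

Here we prove the convergence stated in Theorem~\ref{th:flow} under $\hP_\eta$ for any fixed nonempty $\eta$, and hence under $P$. Constants in this section may depend on $\eta$ and $T$. The identification of $P$ with the limit of $\mu_N$ is made in Section~\ref{sec:size}.

\subsection{Tightness}

The one-step density in \eqref{eq:doob} equals $1+(\Delta M+O(1))/\E h$, where $\Delta M$ is the increment of the total mass and $\E h=M+O(1)$ is at least $cL$. In particular, this density is bounded in $L^4$. So, in a generation of length $L$, \eqref{eq:moments} gives the conditional moments
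\begin{equation}\label{eq:moments-hat}
\begin{gathered}
 \hE\Delta M_I=Q_I/M+O(L^{-1/2}),\qquad\hE\Delta M_I\Delta M_{I'}=Q_{I\cap I'}+O(L^{1/2}),\\
 \hE|\Delta M_I|^3\le CL^{3/2}.
\end{gathered}
\end{equation}
The drifts are bounded and the variances are $O(L)$. Doob's inequality yields
\begin{equation}\label{eq:second}
 \hE_\eta\max_{m\le n}X_m^2\le C(n+1)^2.
\end{equation}

Let $Z^n(t)=M(\eta_{[nt]})/(\alpha n)$. For $t\ge t_a$, let $U_a^n(t)$ be the mass, divided by $\alpha n$, of the descendants in generation $[nt]$ of the first $[x_aX_{[nt_a]}]$ vertices of generation $[nt_a]$. Stop these processes when $X_m$ first exceeds $Kn$; by \eqref{eq:second}, this is unlikely to happen before time $T$ if $K$ is large. Each step then has conditional mean and variance $O(1/n)$ and third absolute moment $O(n^{-3/2})$, with constants depending on $K$. By the standard martingale criteria \cite[Chapters VI, IX]{JS}, the processes are tight and their limit points are continuous. The drifts and brackets of a limit point are the limits of the sums of the conditional moments \eqref{eq:moments-hat}, suitably rescaled.

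\subsection{Characterization of limit points}\label{sbsc:limit}

The following law of large numbers lets us replace $Q_I$ by $\alpha M_I$, and masses by numbers of vertices.

\begin{lemma}\label{lm:lln}
Put $D_m(\chi)=\max_{i\le X_m}|\sum_{j\le i}\chi(\eta_m^j)|$. For continuous $\chi$,
\[
 \frac1n\max_{m\le nT}D_m\bigl(\chi-\nu(\chi)\psi\bigr)\to0\qquad\mbox{in $\hP_\eta$-probability.}
\]
\end{lemma}
\bpf By \eqref{eq:second} we may assume that $X_m\le Kn$ for $m\le nT$ and that $\chi$ is local. Let $|f|_7<\infty$ and $\gamma>0$. Cut generation $m$ into a bounded number of arcs of length at most $\gamma n$. By Lemma~\ref{lm:obs} and the bound on the density, the sum of $f$ over the children of an arc differs from the sum of $Af$ over the arc by $O(\sqrt n)$ in $L^3$. So the difference exceeds $n^{9/10}$ with probability $o(1/n)$. The same applies to the function $1$, so no arc has more than $C\gamma n$ children. Since $\gamma$ is arbitrary,
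\[
 D_{m+1}(f)\le D_m(Af)+o(n)
\]
in probability, uniformly in $m\le nT$. Iterate this $k$ times starting with $f=\chi-\nu(\chi)\psi$. The first $k$ generations are negligible, and $\|A^kf\|_\infty\to0$ as $k\to\infty$ by \eqref{eq:gap}. \epf

Let $(Z,(U_a))$ be a limit point. By \eqref{eq:green-hat}, $Z$ spends no time at $0$. So \eqref{eq:moments-hat} and Lemma~\ref{lm:lln} with $\chi=q$ show that $Z$ has drift $1$ and bracket $\int Z\,dt$. Hence it has the law of the profile in \eqref{eq:spde}. Likewise, $U_a$ has drift $U_a/Z$, and the bracket of any two of these processes is the integral of their minimum.

Consider finitely many trajectories, together with $0$ and $Z$. Between consecutive starting times, the differences $V_j$ between neighboring trajectories therefore solve
\[
 dV_j=\frac{V_j}{\sum_iV_i}\,dt+\sqrt{V_j}\,dW_j
\]
with independent Wiener processes $W_j$. The drift is locally Lipschitz while $Z=\sum V_i>0$, so the Yamada--Watanabe argument gives uniqueness. The solutions of \eqref{eq:spde} satisfy the same system. This identifies the limit. By Lemma~\ref{lm:lln} with $\chi=1$, the rescaled numbers of vertices have the same limit. By Skorokhod's theorem we may assume that each of these countably many processes converges a.s., uniformly up to time $T$.

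It remains to pass from trajectories to graphs. Fix $\gamma>0$ and work on the event $\sup_{t\le T}Z(t)\le K$. Start trajectories at the times $j2^{-m}$, from fractions $x_a$ forming a grid of mesh at most $\gamma/K$. By Burkholder's inequality, the probability that one of these trajectories or $Z$ moves by more than $\gamma$ during the following time interval of length $2^{-m}$ is at most $C(K,\gamma)2^m2^{-2m}$. So a.s.\ there are finitely many trajectories such that, at every time $s\le T$, those already started divide $[0,Z(s)]$ into intervals shorter than $3\gamma$.

The corresponding points $(U_a(s),U_a(t))$ are the corners of a chain of rectangles of width at most $3\gamma$. The graph $\Gamma^{s,t}$ crosses each rectangle from corner to corner. The graph $\Gamma_n^{s,t}$ does the same for rectangles whose corners converge to these, uniformly in $s$ and $t$. Hence the upper limit of the distance in Theorem~\ref{th:flow} is at most $3\gamma$, and the convergence follows.

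\section{Trees of a given size}\label{sec:size}

This section contains the proof of Theorem~\ref{th:therm}. Put
\[
 a_N(\eta)=\E_\eta\bigl[e^{\Lambda_\infty};\ B_\infty=N\bigr].
\]
The product of the weights used by $\Tc$ along the slices of a tree $\tau\in\Tb_N$ equals $2|S|g^Ne^{H(\tau)}$. It also equals $e^{\Phi(\eta_0)+\Lambda_\infty}\Pp_{\eta_0}\{\tau\}$. Therefore
\begin{equation}\label{eq:ZN}
 2|S|\,g^NZ_N=\sum_{|\eta|=1}e^{\Phi(\eta)}a_N(\eta),
\end{equation}
and we need a local limit theorem for $B_\infty$.

\subsection{Coupling}

In this subsection words are identified up to rotation.

\begin{lemma}\label{lm:coupling}
There are $\ell_0$ and $c>0$ with the following property. Let $\ell\ge\ell_0$ be an integer, and let $\eta=uv$, $\tilde\eta=u\tilde v$, where $\ell\le|v|,|\tilde v|\le2\ell$ and $u$ may be empty. Then $\Pp_\eta$ and $\Pp_{\tilde\eta}$ can be coupled so that, with probability at least $c$, both lengths stay above $|\eta|/20$ up to time $2\ell$, and
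\[
 \eta_{2\ell}=\tilde\eta_{2\ell},\qquad\ell^2\le B_{2\ell}-\tilde B_{2\ell}\le2\ell^2.
\]
\end{lemma}
\bpf It suffices to bound the probability below along an arbitrary sequence of interactions and words with $\eps\to0$ and $\ell\to\infty$. We write $o(1)$ for this limit. We use the measures \eqref{eq:weight}, which causes errors exponentially small in $\ell$.

The state of the coupling is a triple $(u,v,\tilde v)$. In a {\it plain step}, we sample the two slices with their active intervals independently. We find the first and the last free gap of $u$, its ends included, and copy the blocks between them from the first sample to the second. By the involution in Lemma~\ref{lm:slice}, the second slice keeps its law. The children in the copied part form the new~$u$, and the other children form the new $v$ and $\tilde v$.

In a {\it healing step} we also try to copy the block of the first letter of $v$ to that of the first letter of $\tilde v$. The gap after this block may be used if no active interval of either sample contains the block. Its weight then does not depend on the lower letter, so the exchange still preserves the measure.

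By \eqref{eq:reach} and \eqref{eq:free}, the number of blocks that we try and fail to copy exceeds $k\ge0$ with probability at most $C\delta(1+k)^{-16}$. Also $\sum_k\var_k\psi=o(1)$. Let $M_u,M_v$ be measured in the first word and $M_{\tilde v}$ in the second. Up to errors that are $o(1)$ in $L^4$, their new values are the masses of the children of three arcs in the independent samples. These arcs are $u,v,\tilde v$ in a plain step. In a healing step, the first arc gains one letter and the other two lose one. So we can use \eqref{eq:moments}, with $\psi=1+o(1)$ and $q=2+o(1)$.

We first make $\ell$ healing steps. Along a subsequence, the three masses divided by $\ell$ converge, on the time scale $\ell$, to independent diffusions
\[
 dx=dt+\sqrt{2x}\,dW_1,\qquad dy=-dt+\sqrt{2y}\,dW_2,\qquad d\tilde y=-dt+\sqrt{2\tilde y}\,dW_3,
\]
as long as $y,\tilde y$ stay away from $0$. (If $|u|/\ell\to\infty$, then $M_u$ simply stays equivalent to its initial value.) Fix a small $\gamma>0$. With positive probability, all of the following happen:
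\begin{itemize}
\item $x>x(0)-1/4$ on $[0,1]$, and $x>1$ on $[1/2,1]$;
\item $y,\tilde y>1/2$ on $[0,1/2]$, $y,\tilde y>0$ on $[0,1]$, and $y(1)+\tilde y(1)<\gamma$;
\item $1.4<\int_0^1(y-\tilde y)\,dt<1.6$.
\end{itemize}
In this case both lengths stay above $|\eta|/6$, and at the end $M_u\ge|\eta|/4$.

Next we make plain steps. Let $d=M_v+M_{\tilde v}$. If $d$ exceeds a constant $d_0$, its increment has mean $o(1)$, second moment at least $d$, and fourth moment at most $Cd^2$. So $\sqrt d$ has drift at most $-c/\sqrt d$, if $d_0$ is large enough. We start with $d\le\gamma\ell$. By optional stopping, with probability $1-O(\gamma^{1/4})$, $d$ falls to $d_0$ within $\gamma^{1/4}\ell$ steps, without reaching $\ell$ and before $M_u$ is halved. Meanwhile $B-\tilde B$ changes by at most $2\gamma^{1/4}\ell^2$. We take $\gamma$ so small that this probability exceeds $1/2$ and this change is below $\ell^2/10$.

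In one more plain step both $v$ and $\tilde v$ become empty with probability at least $2^{-2d_0}-o(1)$, by part 4 of Lemma~\ref{lm:slice}. From then on the chains move together. By the same diffusion approximation, their length stays above $|\eta|/20$ until time $2\ell$ with probability bounded below. \epf

\begin{lemma}\label{lm:z}
The function $z(\eta)$ has a limit $z_\infty>0$ as $|\eta|\to\infty$.
\end{lemma}
\bpf Let $\osc(K)$ be the oscillation of $z$ over words of length at least $K$. We have $z(\eta)=\E_\eta e^{\Lambda_\varsigma}z(\eta_\varsigma)$ for any finite stopping time $\varsigma$. As long as the length stays above $\ell/20$, the factor $e^\Lambda$ tends to $1$ in $L^1$ as $\ell\to\infty$, by \eqref{eq:green} and \eqref{eq:khas}. By \eqref{eq:moments}, a length $L$ drops below $L/2$ in one step with probability $O(L^{-2})$. By \eqref{eq:green}, the probability that this ever happens with $L\ge\ell/20$ is $O(1/\ell)$.

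Take two words of length at least $2\ell$. Run each chain until its length is at most $2\ell$, and then apply Lemma~\ref{lm:coupling} with empty $u$. Stop each chain after $2\ell$ further steps, or earlier if its length falls below $\ell/20$. We obtain $\osc(2\ell)\le(1-c)\osc(\ell/40)+o(1)$ as $\ell\to\infty$. So $\osc(K)\to0$. \epf

\begin{lemma}\label{lm:oscillation}
Let $\zeta=x+is$ with $x\ge0$ and $0<|s|\le\pi$. For every rotation invariant $f$ with $|f|\le1$ and every nonempty $\eta$,
\[
 \bigl|\hE_\eta e^{-\zeta B_n}f(\eta_n)\bigr|\le Ce^{-cn\sqrt{|s|}}.
\]
\end{lemma}
\bpf Put $\ell=\max(\ell_0,[|s|^{-1/2}])$, and first let $|\eta|\ge\ell$. We couple two copies of $\Pp_\eta$ so that, with probability at least $c$, they stay above $|\eta|/20$, agree at time $2\ell$, and satisfy $c\le|s|(B_{2\ell}-\tilde B_{2\ell})\le\pi$. If $|s|\le\ell_0^{-2}$, this is Lemma~\ref{lm:coupling} with $v=\tilde v$. Otherwise let $v=\tilde v$ be one letter and make two plain steps. With probability bounded below, all of $u$ is copied both times, $\tilde v$ has no children, and $v$ has one child, which has none. The chains then agree, with $B-\tilde B=1$.

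On this event both densities \eqref{eq:doob} are bounded below. So the law $\hP_\eta$ of the first $2\ell$ steps dominates $c$ times the sum of the two marginals of the coupling restricted to the event. There we have $|e^{-\zeta B_{2\ell}}+e^{-\zeta\tilde B_{2\ell}}|\le2-c$. Hence the expectation in the lemma is at most $1-c$ in absolute value for $n=2\ell$.

By \eqref{eq:green-hat}, from any word the chain reaches length $\ell$ within $C\ell$ steps with probability at least $1/2$. So a bound $1-c$ holds for all $\eta$ after $C\ell$ steps. We iterate it using the Markov property. \epf

\subsection{The local limit theorem}

\begin{lemma}\label{lm:llt}
There is $c_0>0$ such that $a_N(\eta)\sim c_0h(\eta)N^{-3/2}$ for every nonempty~$\eta$.
\end{lemma}
\bpf Constants here may depend on $\eta$. By \eqref{eq:doob} and the Markov property,
\[
 \sum_ja_j(\eta)\min(j,N)=h(\eta)\,\hE_\eta\sum_m\frac{z(\eta_m)}{h(\eta_m)}\min\bigl(X_m,(N-B_m)_+\bigr).
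\]
Let $\varsigma_N=\min\{m:B_m\ge N\}$. By Section~\ref{sec:convergence}, $\varsigma_N/\sqrt N$ converges in distribution to the solution $\varsigma$ of $\alpha\int_0^\varsigma Z\,dt=1$. We have $\varsigma_N\le\sqrt N+1+\#\{m:X_m\le\sqrt N\}$, so \eqref{eq:green-hat} and the Markov property give $\hE_\eta\varsigma_N^2\le CN$. The terms of the inner sum are bounded and vanish for $m\ge\varsigma_N$. For any $\gamma>0$, those with $\gamma\sqrt N\le m<\varsigma_N-1$ tend to $z_\infty$ uniformly in probability, by Lemmas \ref{lm:lln} and \ref{lm:z}. So the left side is asymptotic to $b\sqrt N$, where $b=h(\eta)z_\infty\E\varsigma$.

The monotone density theorem \cite[Theorem 1.7.2]{BGT} gives $\sum_{j>N}a_j(\eta)\sim\frac b2N^{-1/2}$. Let $\Lc_\eta(\zeta)=\sum_ja_j(\eta)e^{-\zeta j}$. Summation by parts yields
\begin{equation}\label{eq:abel}
 N^{-3/2}\Lc_\eta''(\zeta/N)\to\frac b4\int_0^\infty\sqrt x\,e^{-\zeta x}\,dx,\qquad{\rm Re}\,\zeta>0.
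\end{equation}

Now let $\zeta=x+is$ with $x>0$ and $0<|s|\le\pi$. We expand $B_\infty^2=\sum_{m,n}X_mX_n$ in $\Lc_\eta''(\zeta)=\E_\eta B_\infty^2e^{\Lambda_\infty-\zeta B_\infty}$. A term with $m\le n$ equals
\[
 h(\eta)\,\hE_\eta\bigl[X_me^{-\zeta B_n}f(\eta_n)\bigr],\qquad f(\eta')=|\eta'|\,\Lc_{\eta'}(\zeta)/h(\eta'),\qquad|f|\le C.
\]
Apply Lemma~\ref{lm:oscillation} on the time interval $[m,n]$. Then truncate $X_m$ at a level~$K$, apply the lemma on $[0,m]$, and bound the remainder by \eqref{eq:second}. The term is at most
\[
 Ce^{-c(n-m)\sqrt{|s|}}\Bigl(Ke^{-cm\sqrt{|s|}}+(m+1)^2/K\Bigr)
\]
in absolute value. Optimizing in $K$ and summing over $m,n$, we get $|\Lc_\eta''(\zeta)|\le C|s|^{-3/2}$.

Finally,
\[
 e^{-1}N^{3/2}a_N(\eta)=\frac1{2\pi}\int_{-\pi N}^{\pi N}N^{-3/2}\Lc_\eta''\Bigl(\frac{1+it}N\Bigr)e^{it}\,dt.
\]
The integrand is bounded by $C\min(1,|t|^{-3/2})$. By \eqref{eq:abel} and Fourier inversion, the right side tends to $e^{-1}b/4$. \epf

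\bpf[Proof of Theorem~\ref{th:therm}] Part 1 follows from \eqref{eq:ZN} and Lemma~\ref{lm:llt}. A given tree $\tau$ of height $n$ is the initial part of a $\mu_N$-distributed tree with probability
\[
 \frac{e^{\Phi(\eta_0)+\Lambda_n}\,\Pp_{\eta_0}\{\tau\}\,a_{N-B_n}(\eta_n)}{\sum_{|\eta|=1}e^{\Phi(\eta)}a_N(\eta)},
\]
where $\Pp_{\eta_0}\{\tau\}$ refers to the first $n$ steps. By Lemma~\ref{lm:llt} and \eqref{eq:doob}, this tends to the corresponding probability under $P$. Scheff\'e's lemma gives part~2. Part 3 was checked in Section~\ref{sec:chain}. \epf

Together with Section~\ref{sec:convergence}, this also completes the proof of Theorem~\ref{th:flow}.

\section{Connection to causal triangulations}\label{sec:cdt}

Draw generation $n$ as a cycle of $X_n$ horizontal edges. Draw the lower letters of a slice as triangles pointing up, and its upper letters as triangles pointing down. Closing the root cycle with one more triangle, we obtain a triangulation of the sphere with $2N$ triangles and $N+2$ vertices. These are the causal triangulations introduced by Ambj\o rn and Loll \cite{AL} as a model of two-dimensional quantum gravity. For the correspondence with trees and for the limits of the model without matter, see \cite{MYZ}, \cite{DJW}, \cite{SYZ}.

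Several interacting versions have been solved exactly. Among them are a special curvature weight \cite{DGK} and dimer models with restrictions that allow a recursive decomposition \cite{AZ}, \cite{ADW}, \cite{WX}. For the annealed Ising model, in which spins and geometry are sampled together, simulations indicate that the geometry remains two-dimensional \cite{AAL}. The rigorous work on the annealed Ising and Potts models that we know of \cite{HSYZ}, \cite{NT}, \cite{CH} mainly concerns the location and regularity of the critical line, i.e., the number $g$ as a function of temperature. It does not give the critical exponent or the continuum limit. The quenched model studied in \cite{KY} is different, since there the spins do not affect the geometry. Our results apply to the annealed models as follows.

\begin{theorem}\label{th:potts}
Let $q\ge2$ be an integer. Weight each causal triangulation with $2N$ triangles by the partition function of the $q$-state Potts model at inverse temperature $\beta$, with spins either on the vertices or on the triangles. There are $0<\beta_0<\beta_1<\infty$ such that the following holds if $0\le\beta\le\beta_0$ or $\beta\ge\beta_1$. The total weight is asymptotic to $C_0g^{-N}N^{-3/2}$ for some $C_0,g>0$. The triangulation has a local limit at the root, and the rescaled flow of the limit converges to $\Gamma$.
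\end{theorem}
\bpf Take $R=2$. For spins on triangles, let each horizontal edge carry the spins of its two triangles. Every coupling then involves one letter or two consecutive letters of a slice.

For spins on vertices, let each horizontal edge carry the spin of its left endpoint. A horizontal edge couples two consecutive lower letters. The left side of the triangle at position $x$ couples the first lower and the first upper letter of the view from $x$. Averaging over the spin of the top pole adds a term between $0$ and $\beta|\eta|$ to $V_0$.

In both cases the bottom pole contributes a constant factor, and the interaction is $2\beta$-weak. So Theorems \ref{th:therm} and \ref{th:flow} apply for small $\beta$.

For large $\beta$ we use planar duality \cite{Wu}. If $(e^\beta-1)(e^{\beta^*}-1)=q$, the partition functions of a connected planar graph at $\beta$ and of its dual at $\beta^*$ differ by the factor $q^{{\rm v}-{\rm e}-1}(e^\beta-1)^{\rm e}$, where ${\rm v}$ and ${\rm e}$ count vertices and edges. Here this factor is a constant times an exponential in $N$. So the law of the triangulation with spins on vertices at $\beta$ equals its law with spins on triangles at $\beta^*$, and conversely. \epf

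Although an interaction was defined within one slice, auxiliary spins also produce weights that involve any fixed number of slices. Let a {\it pattern} be a finite tree whose nodes are triangles pointing up or down, glued along specified sides. An occurrence is a map of the nodes to the triangles of the slices that respects these data. It is determined by the image of any one node.

To give each occurrence the weight $1+t$, attach an independent uniform sign to every pair formed by an edge of the triangulation and an edge of the pattern. For every triangle and every node $x$ of the same type, include the factor $1+t_x\prod s$. Here $\prod_xt_x=t$, and $\prod s$ is the product of the signs of the pattern edges at $x$, taken on the corresponding sides of the triangle. Each sign enters at most two factors. When we expand the product and average over the signs, exactly the unions of complete occurrences survive. The result is $1+t$ to the power of the number of occurrences. Let each horizontal edge carry its own signs and those on the left sides of its two triangles. Then this is an interaction with $R=2$, and it is weak when $|t|$ is small. The same works for finitely many patterns. So our theorems cover, for instance, small weights on finitely many vertex degrees, i.e., local curvature terms.

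Our method is perturbative around the uniform tree, and it says nothing about the critical temperature of the spins. There the loss of memory in Section~\ref{sec:memory} should no longer be exponential. It would be interesting to know whether exponential decay of spin correlations alone implies Theorem~\ref{th:flow}, and what happens to the flow when the matter is critical.

\end{document}
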